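\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title{On the Multiple Covering Densities of Simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta_n$ be an $n$-dimensional simplex, and write $\vartheta_T^k(\Delta_n)$ and $\vartheta_L^k(\Delta_n)$ for its $k$-fold translative and lattice covering densities. Sriamorn and Wetayawanich proved that $\vartheta_T^k(\Delta_2)=k+\frac12$. We prove that $\vartheta_T^k(\Delta_n)\geq k+\frac{nk}{4(k+n-2)}$ for all $n\geq2$ and $k\geq1$, which contains their theorem as the case $n=2$. A second inequality gives $\vartheta_T^1(\Delta_n)>(n+1)/e$, within a factor $O(\log n)$ of Rogers' upper bound, and raises the lower bound for translative coverings with tetrahedra from $1.0012\ldots$ to $27/16$. We also show that $\vartheta_T^k(\Delta_n)-k$ tends to infinity with $k$ whenever $n\geq3$. For tetrahedra its exact order is $\log k$, and the same is true for lattice coverings.
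\end{abstract}

\section{Introduction}
Let $K$ be a convex body in $\R^n$, with volume $|K|$. A family of translates of $K$, repetitions being allowed, is a \emph{$k$-fold translative covering} of a set $D$ when no point of $D$ lies in fewer than $k$ of its members. Put $I=[0,1)$, write $m(K,k,l)$ for the least size of such a covering of the cube $lI^n$, and set
$$\vartheta_T^k(K)=\liminf_{l\to\infty}\frac{m(K,k,l)|K|}{l^n}.$$
The infimum of $|K|/\det\Lambda$ over the lattices $\Lambda$ for which $K+\Lambda$ is a $k$-fold covering of $\R^n$ is denoted by $\vartheta_L^k(K)$. Both densities are affine invariants, and $k\leq\vartheta_T^k(K)\leq\vartheta_L^k(K)$. For simplices it is therefore enough to consider
$$\Delta_n=\{x\in\R^n: x_1,\ldots,x_n\geq0,\ x_1+\cdots+x_n\leq1\}.$$

In the plane the answer is known. Januszewski \cite{januszewski} proved that $\vartheta_T^1(\Delta_2)=\frac32$, and Sriamorn \cite{sriamorn} that $\vartheta_L^k(\Delta_2)=k+\frac12$. Building on \cite{januszewski} and on work of Sriamorn and Xue \cite{quarter}, Sriamorn and Wetayawanich \cite{sw} then obtained
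\begin{equation}\label{plane}
\vartheta_T^k(\Delta_2)=k+\tfrac12.
\end{equation}

In higher dimensions, the lower bounds that we know of concern $k=1$. For lattices, Xue and Zong \cite{xz} proved that $\vartheta_L^1(\Delta_n)\geq1+2^{-3n-7}$, Fu, Xue and Zong \cite{fxz} proved that $\vartheta_L^1(\Delta_4)\geq\frac{343}{264}$, and Xue \cite{xue} recently showed that $\vartheta_L^1(\Delta_3)=\frac{125}{63}$. For arbitrary translates, Li, Fu and Zhang \cite{lfz} proved that
$$\vartheta_T^1(\Delta_3)\geq1+\frac{\sqrt2}{1152}=1.0012\ldots.$$
In the other direction, every convex body satisfies $\vartheta_T^1(K)=O(n\log n)$ by Rogers \cite{rogers}, and $\vartheta_T^k(K)=O(k+n\log n)$ by Nasz\'odi and Polyanskii \cite{np}. The order $n\log n$ is attained by specially constructed symmetric bodies (see \cite{liliu} for lattices and \cite{openai} for translates). For the ball there is the linear lower bound of Coxeter, Few and Rogers \cite{cfr}. We are not aware of an earlier lower bound for the simplex that tends to infinity with $n$.

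Our first result extends (\ref{plane}) to every dimension.

\begin{thm}\label{main}
For all $n\geq2$ and $k\geq1$, we have
\begin{equation}\label{first}
\vartheta_T^k(\Delta_n)\geq k+\frac{nk}{4(k+n-2)}
\end{equation}
and
\begin{equation}\label{second}
\vartheta_T^k(\Delta_n)\geq(n+k)\left(1+\frac{n+1}{n(n+k)}\right)^{-n}.
\end{equation}
Consequently $\vartheta_T^k(\Delta_n)\geq k+\frac n8$.
\end{thm}

When $n=2$, inequality (\ref{first}) is an equality for every $k$, by \cite{sriamorn}. Inequality (\ref{second}) is the useful one when $k$ is small compared with $n$. Taking $k=1$ in it gives the following.

\begin{cor}
For all $n\geq2$, we have
$$\vartheta_L^1(\Delta_n)\geq\vartheta_T^1(\Delta_n)\geq(n+1)\left(\frac n{n+1}\right)^n>\frac{n+1}e.$$
In particular, $\vartheta_T^1(\Delta_3)\geq\frac{27}{16}$ and $\vartheta_T^1(\Delta_4)\geq\frac{256}{125}$.
\end{cor}

In view of (\ref{plane}), one may ask whether $\vartheta_T^k(\Delta_n)-k$ stays bounded as $k$ grows. Our second result shows that this fails in every dimension above two, and finds the exact order for tetrahedra.

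\begin{thm}\label{mainlog}
For each $n\geq3$ there is a constant $c_n>0$ such that $\vartheta_T^k(\Delta_n)\geq k+c_n\log(k+1)$ for all $k\geq1$. Moreover, there is an absolute constant $C$ such that
$$k+c_3\log(k+1)\leq\vartheta_T^k(\Delta_3)\leq\vartheta_L^k(\Delta_3)\leq k+C\log(k+1).$$
\end{thm}

We do not determine $\vartheta_T^k(\Delta_n)$ exactly for any $n\geq3$. The factor $\log n$ between our bound and that of Rogers remains, and so does the question of the order of $\vartheta_T^k(\Delta_n)-k$ for fixed $n\geq4$.

The proofs proceed as follows. First, we pass to periodic coverings and prove an elementary inequality (Lemma \ref{exit}) on which both parts of Theorem \ref{main} rest. Next, we cut the simplices into stair polytopes by the rule used for triangles in \cite{sw}. There the steps of the stair polygons are counted; here that count is replaced by an integral estimate, which leads to (\ref{first}). Applying Lemma \ref{exit} to enlarged simplices leads to (\ref{second}). Lastly, we prove Theorem \ref{mainlog} with tools from discrepancy theory: the Haar functions of Roth \cite{roth}, the Riesz product that Hal\'asz \cite{halasz} used to reprove Schmidt's theorem \cite{schmidt}, and the classical count of lattice points in polygons with quadratic irrational slopes.

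\section{Generic Periodic $k$-Fold Coverings}
For vectors, $x\leq y$ and $x<y$ mean that the inequality holds in every coordinate. We write $\sigma(x)$ for the sum of the coordinates of $x$, and $\one$ for the vector $(1,\ldots,1)$ of the appropriate length. Also, $t_+=\max\{t,0\}$, and $1_B$ is the indicator function of $B$. To each $p\in\R^n$ we attach the extra coordinate $p_0=-\sigma(p)$, and we put $\hat p=(p_0,p)\in\R^{n+1}$. Such coordinates are familiar from the study of lattice-free simplices \cite{bhs}. For $t\geq0$, we have
\begin{equation}\label{homog}
x\in p+t\Delta_n\quad\Longleftrightarrow\quad\hat p\leq(t-\sigma(x),x).
\end{equation}

A $k$-fold covering $\Delta_n+P$ of $\R^n$ is \emph{periodic} if the multiset $P$ consists of finitely many cosets of a lattice $\Gamma$. If $P$ has $\rho$ points per unit volume, the density of the covering is $\vartheta=\rho/n!$. We call the covering \emph{generic} if any two members of $P$ differ in each of the coordinates $0,1,\ldots,n$. The mean of a periodic function $f$ is denoted by $\langle f\rangle$, and $\Av_p$ denotes the average over representatives of $P$ modulo $\Gamma$. If the functions $f_p\geq0$ satisfy $f_{p+\gamma}(x+\gamma)=f_p(x)$ for $\gamma\in\Gamma$, then
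\begin{equation}\label{unfold}
\Bigl\langle\sum_{p\in P}f_p\Bigr\rangle=\rho\,\Av_p\int_{\R^n}f_p.
\end{equation}

\begin{lem}\label{periodic}
Let $\vartheta'>\vartheta_T^k(\Delta_n)$. There is a periodic $k$-fold covering of density less than $\vartheta'$ with $\Gamma=l\Z^n$ for some positive integer $l$. There is also a generic periodic $k$-fold covering of density less than $\vartheta'$.
\end{lem}
\begin{proof}
Since $\lfloor l\rfloor/l\to1$, we can find an integer $l$ and a $k$-fold covering $\Delta_n+v_1,\ldots,\Delta_n+v_m$ of $lI^n$ with $m|\Delta_n|/l^n<\vartheta'$. Repeating it with period $l\Z^n$ proves the first claim.

Let $\Delta'$ be a translate of $(1+\varepsilon)\Delta_n$ containing $\Delta_n$ in its interior. If the linear map $A$ is close to the identity and the vectors $\delta_i$ are small, then $A\Delta_n\subset\Delta'+\delta_i$. Hence the sets $\Delta'+Av_i+\delta_i+\gamma$, with $\gamma\in lA\Z^n$, form a $k$-fold covering. A coincidence between coordinates of two translation vectors imposes one of countably many nontrivial linear equations on $(A,\delta_1,\ldots,\delta_m)$, so all coincidences can be avoided. The density is multiplied by $(1+\varepsilon)^n/\det A$, which is as close to $1$ as we wish. It remains to rescale and translate.
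\end{proof}

Fix a periodic $k$-fold covering $\Delta_n+P$. We say that $p\in P$ lies \emph{below} $y\in\R^{n+1}$ if $\hat p<y$. Only finitely many points of $P$ lie below a given $y$, since they belong to a bounded simplex.

\begin{lem}\label{exit}
Let $y\in\R^{n+1}$, and let $Q$ be obtained from the points of $P$ below $y$ by omitting at most $k-1$ of them. For each $q\in Q$ choose an index $a(q)\in\{0,\ldots,n\}$. Then
$$\sigma(y)\leq1+\sum_{q\in Q}\bigl(y_{a(q)}-q_{a(q)}\bigr).$$
In particular, $\sigma(y)\leq1$ if fewer than $k$ points lie below $y$.
\end{lem}
\begin{proof}
Let $z_a$ be the least of $y_a$ and the numbers $q_a$ with $q\in Q$ and $a(q)=a$. Then $z\leq y$, and $\sigma(y)-\sigma(z)$ is at most the sum in the statement. No point of $Q$ lies below $z$, so at most $k-1$ points of $P$ do. If $\sigma(z)>1$, then $\sigma(z-s\one)=1$ for some $s>0$. By (\ref{homog}), at least $k$ points would satisfy $\hat p\leq z-s\one<z$, a contradiction. Thus $\sigma(z)\leq1$.
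\end{proof}

\section{Cutting Simplices into Stair Polytopes}\label{cutting}
In Sections \ref{cutting}--\ref{enlarging}, $n\geq2$ and $\Delta_n+P$ is a generic periodic $k$-fold covering of density $\vartheta$. For $p\in P$, define the \emph{stair polytope}
$$S_p=\{x\in\R^n: x>p\text{ and fewer than $k$ points of $P$ lie below }(p_0,x)\}.$$
For $n=2$ these are, up to boundary points, the stair polygons of \cite{sw}.

\begin{lem}\label{tiling}
We have $S_p\subset p+\Delta_n$, and every point of $\R^n$ belongs to exactly $k$ of the sets $S_p$. Hence $n!\Av_p|S_p|=k/\vartheta$.
\end{lem}
\begin{proof}
If $x\in S_p$, Lemma \ref{exit} gives $\sigma(x-p)=p_0+\sigma(x)\leq1$. Now fix any $x$. There are infinitely many $p\in P$ with $p<x$. Their coordinates $p_0$ are distinct, and only finitely many of these are less than any given number. By definition, $x\in S_p$ precisely when $p<x$ and $p_0$ is among the $k$ smallest. The last claim follows from (\ref{unfold}).
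\end{proof}

Put $d=n-1$, and write $x=(x_1,\bar x)$ with $\bar x=(x_2,\ldots,x_n)\in\R^d$. Let
$$\lambda_p(\bar x)=1-\sigma(\bar x-\bar p),\qquad b_p(\bar x)=\min_{2\leq a\leq n}(x_a-p_a),$$
and
$$D_p=\{\bar x>\bar p:\text{fewer than $k$ points of $P$ lie below }(p_0,p_1,\bar x)\}.$$
The number of points below $(p_0,x_1,\bar x)$ is a nondecreasing, left-continuous step function of $x_1$. By genericity it has no jump at $x_1=p_1$. Therefore $D_p$ is the projection of $S_p$, and the fibre of $S_p$ over $\bar x\in D_p$ is an interval $(p_1,c_p(\bar x)]$ of length at most $\lambda_p(\bar x)$. Similarly, a line of direction $\one$ that meets $D_p$ does so in a bounded interval containing its upper end.

Fix $\eta>0$. Let $\phi(b)=\eta+b$ for $-\eta<b\leq0$, and $\phi(b)=0$ otherwise. For $\bar x\in D_p$, put
$$u_p(\bar x)=\max\{u\in[0,\eta]:\bar x+u\one\in D_p\}.$$
Let $Q_p(\bar x)$ consist of the points of $P$ that lie below $(p_0,c_p(\bar x),\bar x+u_p(\bar x)\one)$ but not below $(p_0,c_p(\bar x),\bar x)$.

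\begin{lem}\label{fibre}
For every $\bar x\in D_p$, we have
$$c_p(\bar x)-p_1\leq\lambda_p(\bar x)-d\,u_p(\bar x)+\sum_{q\in Q_p(\bar x)}\phi(b_q(\bar x)).$$
\end{lem}
\begin{proof}
Write $c=c_p(\bar x)$, $u=u_p(\bar x)$ and $y=(p_0,c,\bar x+u\one)$. Then
$$\sigma(y)=c-p_1+1-\lambda_p(\bar x)+du.$$
Since $(c,\bar x)\in S_p$, at most $k-1$ of the points below $y$ are missing from $Q_p(\bar x)$. Each $q\in Q_p(\bar x)$ satisfies $-u<b_q(\bar x)\leq0$. Choose $a(q)\geq2$ attaining the minimum that defines $b_q(\bar x)$. Then
$$y_{a(q)}-q_{a(q)}=u+b_q(\bar x)\leq\phi(b_q(\bar x)),$$
and Lemma \ref{exit} applies.
\end{proof}

\section{Mean Volume of the Stair Polytopes}
The aim of this section is the following inequality.

\begin{thm}\label{volume}
For every $h>0$, we have
$$\frac k\vartheta\leq1-nh+n(n-1)h^2+\frac{(k-1)n}2h^2+\frac k{n-1}\bigl((1+h)^n-1-nh\bigr).$$
\end{thm}

Take $\eta=h/d$. Every $q\in Q_p(\bar x)$ has $q_0<p_0$, so $q\neq p$ and hence $q_1\neq p_1$. Integrating Lemma \ref{fibre} over $D_p$ gives
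\begin{equation}\label{split}
|S_p|\leq V_p+V_p'+V_p'',
\end{equation}
where $V_p=\int_{D_p}(\lambda_p-d\,u_p)$ and
$$V_p'=\int_{D_p}\sum_{\substack{q\in Q_p(\bar x)\\q_1<p_1}}\phi(b_q(\bar x))\,\mathrm d\bar x,\qquad
V_p''=\int_{D_p}\sum_{\substack{q\in Q_p(\bar x)\\q_1>p_1}}\phi(b_q(\bar x))\,\mathrm d\bar x.$$
The factors $k-1$ and $k$ in the bounds for $V_p'$ and $V_p''$ below correspond to the two parts of the count of steps in \cite[Section 5]{sw}.

Each $\bar x>\bar p$ can be written uniquely as $\bar p+w+s\one$, with $s>0$ and $w$ on the boundary of the orthant $[0,\infty)^d$. We have $\mathrm d\bar x=\mathrm dw\,\mathrm ds$, where $\mathrm dw$ is $(d-1)$-dimensional Lebesgue measure on the $d$ facets of the orthant (a unit mass if $d=1$). Put $L=L(w)=1-\sigma(w)$, so that $\lambda_p=L-ds$. Only the lines with $w\in\Omega=\{w:L(w)>0\}$ can meet $D_p$. On such a line, $D_p$ is given by $0<s\leq s^*$ for some $s^*\geq0$. The Dirichlet integral gives
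\begin{equation}\label{moments}
\int_\Omega L^j\,\mathrm dw=\frac{d\cdot j!}{(d-1+j)!}\qquad(j=0,1,2).
\end{equation}

\begin{lem}\label{V0}
$n!\,V_p\leq1-nh+n(n-1)h^2$.
\end{lem}
\begin{proof}
On each line, $u_p=\min\{\eta,s^*-s\}=\eta-(\eta-s^*+s)_+$. The contribution of the line is thus
$$\int_0^{s^*}(L-h-ds)\,\mathrm ds+d\int_0^{s^*}(\eta-s^*+s)_+\,\mathrm ds\leq\frac{(L-h)^2}{2d}+\frac{h^2}{2d}.$$
Integrate over $\Omega$ and use (\ref{moments}).
\end{proof}

\begin{lem}\label{V1}
$n!\,V_p'\leq\frac12(k-1)nh^2$.
\end{lem}
\begin{proof}
Fix a line meeting $D_p$, and let $\bar x^*=\bar p+w+s^*\one\in D_p$. Suppose that $\bar x\in D_p$ is on this line, $q\in Q_p(\bar x)$ and $q_1<p_1$. Then $\bar q<\bar x+u_p(\bar x)\one\leq\bar x^*$, so $q$ lies below $(p_0,p_1,\bar x^*)$. Hence at most $k-1$ points $q$ occur along the whole line. As $b_q$ increases with $s$ at unit speed, each of them contributes at most $\int\phi=\eta^2/2$. By (\ref{moments}),
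$$V_p'\leq(k-1)\frac{h^2}{2d^2}\cdot\frac d{(d-1)!}=\frac{(k-1)nh^2}{2\,n!}.\qedhere$$
\end{proof}

\begin{lem}\label{V2}
$n!\Av_pV_p''\leq\frac k{n-1}\bigl((1+h)^n-1-nh\bigr)$.
\end{lem}
\begin{proof}
Let $Z(p,q)$ be the set of $\bar x\in D_p$ with $q\in Q_p(\bar x)$ if $q_1>p_1$, and the empty set otherwise. Put $\omega(p,q)=\int_{Z(p,q)}\phi(b_q)$. Since $\omega(p+\gamma,q+\gamma)=\omega(p,q)$ for $\gamma\in\Gamma$, we have
$$\Av_pV_p''=\Av_p\sum_{q\in P}\omega(p,q)=\Av_q\sum_{p\in P}\omega(p,q).$$
If $\bar x\in Z(p,q)$, then $p_1<q_1<c_p(\bar x)$, so that $(q_1,\bar x)\in S_p$. By Lemma \ref{tiling}, for given $q$ and $\bar x$ this happens for at most $k$ points $p$. Moreover,
$$\lambda_q(\bar x)=1-q_0-q_1-\sigma(\bar x)>1-p_0-c_p(\bar x)-\sigma(\bar x)\geq0.$$
Note that $\phi(b)$ is the measure of the set of $r\in[0,\eta]$ with $-r<b\leq0$. Substituting $v=\bar x-\bar q$, we get
\begin{align*}
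\sum_p\omega(p,q)&\leq k\int_{\sigma(v)\leq1}\phi\bigl(\min_av_a\bigr)\,\mathrm dv\\
&=k\int_0^\eta\frac{(1+dr)^d-1}{d!}\,\mathrm dr
=\frac{k\bigl((1+h)^n-1-nh\bigr)}{(n-1)\,n!}.\qedhere
\end{align*}
\end{proof}

Averaging (\ref{split}) over $p$ and inserting Lemmas \ref{tiling}, \ref{V0}, \ref{V1} and \ref{V2} proves Theorem \ref{volume}.

\section{Enlarging the Simplices}\label{enlarging}
We now apply Lemma \ref{exit} at every point of a hyperplane $\sigma(y)=t$, using all $n+1$ coordinates.

\begin{thm}\label{enlarge}
For every $t>1$, we have
$$\vartheta\,t^{n+1}\geq(n+1)(n+k)(t-1)+k-1.$$
\end{thm}

For $u\geq0$, let $N_u(x)$ be the number of $p\in P$ with $x\in p+u\Delta_n$. Put $N_u=0$ for $u<0$, and let
$$H(u)=\bigl\langle(N_u-k+1)_+\bigr\rangle.$$

\begin{lem}\label{Hupper}
We have $H(u)=\vartheta u^n-k+1$ for $u\geq1$, and $H(u)\leq(\vartheta-k+1)u^n$ for $0<u\leq1$.
\end{lem}
\begin{proof}
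The first claim holds because $N_u\geq k$ for $u\geq1$ and $\langle N_u\rangle=\vartheta u^n$. For the second, let $U_p$ be the set of $v\geq0$ for which at least $k-1$ points $q\in P$ satisfy $q_0<p_0$ and $q\leq p+v$. Order the points counted by $N_u(x)$ by increasing coordinate $0$. By (\ref{homog}), such a point $p$ has at least $k-1$ predecessors precisely when $x-p\in U_p$. So (\ref{unfold}) gives
$$H(u)=\rho\,\Av_p|U_p\cap u\Delta_n|.$$
If $v\in U_p$ and $v'\geq v$, then $v'\in U_p$. For $u\leq1$ this implies $u^{-1}(U_p\cap u\Delta_n)\subset U_p\cap\Delta_n$, and hence $H(u)\leq u^nH(1)$.
\end{proof}

\begin{lem}\label{Hlower}
For every $t>1$, we have $\int_0^tH(u)\,\mathrm du\geq(n+1)(t-1)$.
\end{lem}
\begin{proof}
Let $x\in\R^n$ and $y=(t-\sigma(x),x)$. List the numbers $\min_{0\leq a\leq n}(y_a-p_a)$, for the points $p$ below $y$, as $\beta_1\geq\beta_2\geq\cdots$. In Lemma \ref{exit}, omit the points giving $\beta_1,\ldots,\beta_{k-1}$, and choose a minimizing index for each of the others. This yields
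$$t-1\leq\sum_{j\geq k}\beta_j=\int_0^\infty\bigl(\#\{j:\beta_j\geq s\}-k+1\bigr)_+\,\mathrm ds.$$
For $s>0$, (\ref{homog}) shows that $\#\{j:\beta_j\geq s\}=N_{t-(n+1)s}(x-s\one)$. Take the mean over $x$ and substitute $u=t-(n+1)s$.
\end{proof}

The two lemmas give
$$(n+1)(t-1)\leq\frac{\vartheta-k+1}{n+1}+\vartheta\,\frac{t^{n+1}-1}{n+1}-(k-1)(t-1),$$
which rearranges to Theorem \ref{enlarge}.

\section{Oscillation of the Multiplicity}
In this section $n\geq3$, and $\Delta_n+P$ is a periodic $k$-fold covering with $\Gamma=l\Z^n$, where $l$ is an integer. It need not be generic. Let $N(x)$ be the number of its members containing $x$, and put
$$G=N-k\geq0,\qquad E=\langle G\rangle=\vartheta-k.$$
Note that $\rho\geq k$. The letters $c$ and $C$ denote positive constants depending only on $n$, which may change from line to line.

\begin{thm}\label{oscillation}
If $k$ is sufficiently large in terms of $n$, then $E\geq c\log k$.
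\end{thm}

We begin by showing that $P$ cannot concentrate in small sets or thin slabs. Let $\nu_r(x)$ be the number of points of $P$ in $x+[-r,r]^n$. For $i=1,2$, let $\nu^i_\alpha(x)$ be the number of points $p$ of $P$ in $x+[-2,2]^n$ with $|p_i-x_i|\leq\alpha$.

\begin{lem}\label{counts}
Let $B$ be a $\Gamma$-periodic measurable set and $0<\alpha\leq1$. Then
$$\langle\nu_61_B\rangle\leq C(k\langle1_B\rangle+E),\qquad\langle\nu^i_\alpha1_B\rangle\leq C(\alpha k\langle1_B\rangle+E).$$
\end{lem}
\begin{proof}
The first bound follows from
$$\nu_6(x)\leq n!\int_{x+[-7,7]^n}N=Ck+n!\int_{x+[-7,7]^n}G.$$
For the second, we may take $i=1$. Write $x=(x_1,x')$ and put
$$g(x)=\int_{[-3,3]^{n-1}}1_{\Delta_n}(x_1,x'+v)\,\mathrm dv.$$
Then $\sum_pg(x-p)=6^{n-1}k+G_1(x)$, where $G_1\geq0$ and $\langle G_1\rangle=6^{n-1}E$. The function $g$ vanishes outside $[-4,4]^n$ and for $x_1<0$. It is $1$-Lipschitz in $x_1$ on $[0,\infty)$, because the sections of $\Delta_n$ are nested and have volume $(1-x_1)_+^{n-1}/(n-1)!$. Also, $g(0,x')=1/(n-1)!$ for $x'\in[-2,2]^{n-1}$. Comparing term by term, we find
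$$G_1(x_1+\alpha,x')-G_1(x_1-2\alpha,x')\geq\frac{\nu^1_\alpha(x)}{(n-1)!}-C\alpha\,\nu_6(x).$$
Thus $\nu^1_\alpha(x)\leq C\alpha\,\nu_6(x)+CG_1(x_1+\alpha,x')$, and the first bound completes the proof.
\end{proof}

Now write $x=(x_1,x_2,z)$ with $z\in\R^{n-2}$. Fix a smooth function $\chi\geq0$, supported in $[-1,1]^{n-2}$, with integral $1$. Let
$$F(x_1,x_2,z)=\int G(x_1,x_2,z-v)\chi(v)\,\mathrm dv,$$
so that $F\geq0$ and $\langle F\rangle=E$. The \emph{Haar function} $h_R$ of a rectangle $R=I_1\times I_2$ is $h_{I_1}(s_1)h_{I_2}(s_2)$, where $h_{I_j}$ equals $-1$ on the left half of $I_j$, $1$ on the right half and $0$ elsewhere. For $0<\alpha,\beta\leq1$, put
$$a_{\alpha,\beta}(x)=\frac1{\alpha\beta}\int F(s_1,s_2,z)h_R(s_1,s_2)\,\mathrm ds_1\mathrm ds_2,$$
where $R=[x_1,x_1+\alpha)\times[x_2,x_2+\beta)$.

\begin{lem}\label{haar}
With $\delta=\rho\alpha\beta$, we have
$$c\delta-C\delta^2-C(\alpha+\beta)E\leq\langle|a_{\alpha,\beta}|\rangle\leq C\delta.$$
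\end{lem}
\begin{proof}
Let $W(t,z)=t^{n-2}\int_{\Delta_{n-2}}\chi(z-tv)\,\mathrm dv$ for $0\leq t\leq1$. This function is smooth and vanishes for $z\notin[-1,2]^{n-2}$. It satisfies $W(0,z)=0$, $W_t(0,z)\geq0$ and $\int W(1,z)\,\mathrm dz=1/(n-2)!$. We have $F+k=\sum_pf(\,\cdot-p)$, where
$$f(s_1,s_2,z)=W(1-s_1-s_2,z)\quad\text{for }(s_1,s_2)\in\Delta_2,$$
and $f=0$ otherwise. For fixed $z$, the distribution $\mu_z=\partial_1\partial_2f(\cdot,\cdot,z)$ is a signed measure on $\Delta_2$ with the following parts:
\begin{itemize}
\item an atom of mass $W(1,z)$ at the origin;
\item the density $-W_t(1-s_1-s_2,z)$ along the two legs;
\item the nonnegative measure $W_t(0,z)\,\mathrm ds_1$ along the hypotenuse;
\item the density $W_{tt}(1-s_1-s_2,z)$ in the interior.
\end{itemize}
Let $\tau(s)=\min\{s,1-s\}_+$, so that $\int\tau=\frac14$, and write $p=(p_1,p_2,\tilde p)$. Integration by parts gives
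$$a_{\alpha,\beta}(x)=\sum_p\int\tau\Bigl(\frac{s_1+p_1-x_1}\alpha\Bigr)\tau\Bigl(\frac{s_2+p_2-x_2}\beta\Bigr)\,\mathrm d\mu_{z-\tilde p}(s).$$
Since $\int|\mu_z|(\Delta_2)\,\mathrm dz\leq C$, the upper bound follows from (\ref{unfold}).

Let $a^0\geq0$ be the contribution of the atoms, and let $B=\{x:a^0(x)>0\}$. By (\ref{unfold}),
$$\langle a^0\rangle=\frac{\delta}{16(n-2)!},\qquad\langle1_B\rangle\leq3^{n-2}\delta.$$
Only points $p\in x+[-2,2]^n$ contribute to $a_{\alpha,\beta}(x)$. The leg $s_1=0$ contributes at most $C\beta$ in absolute value, and only if $|p_1-x_1|\leq\alpha$. The other leg is similar, the interior contributes at most $C\alpha\beta$ in absolute value, and the hypotenuse contributes a nonnegative amount. Therefore
$$a_{\alpha,\beta}\geq a^0-C\bigl(\beta\nu^1_\alpha+\alpha\nu^2_\beta+\alpha\beta\nu_6\bigr).$$
Multiply by $1_B$ and take means. By Lemma \ref{counts},
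$$\langle|a_{\alpha,\beta}|\rangle\geq c\delta-C\alpha\beta k\langle1_B\rangle-C(\alpha+\beta)E,$$
and $\alpha\beta k\langle1_B\rangle\leq C\delta^2$ because $k\leq\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oscillation}]
We may assume that $E\leq k^{1/4}$. Fix a small $\delta_0\in(0,1]$, depending only on $n$, and choose the integer $M$ with $\delta_0/2<\rho2^{-M}\leq\delta_0$. Then $2^M\geq k$. Let $J$ be the set of integers in $[M/3,2M/3]$. For $j\in J$, both $2^{-j}$ and $2^{-(M-j)}$ are at most $k^{-1/3}$. Write $m_{i,j}=\langle|a_{2^{-i},2^{-j}}|\rangle$. If $\delta_0$ is small and $k$ is large, Lemma \ref{haar} gives constants $c',C'>0$, depending only on $n$, such that
\begin{equation}\label{coefficients}
m_{j,M-j}\geq c',\qquad m_{j,M-i}\leq C'2^{i-j}\qquad(i,j\in J).
\end{equation}

Fix $x=(x_1,x_2,z)$, and regard $F(\cdot,\cdot,z)$ as a function on the torus $(\R/l\Z)^2$, with its normalized measure. Divide the torus into rectangles $R$ of size $2^{-i}\times2^{-j}$, with a vertex at $(x_1,x_2)$. Call a sum $\sum_R\pm h_R$ over these rectangles an \emph{$(i,j)$-function}. Let $A_{i,j}(x)$ be the largest integral of $F(\cdot,\cdot,z)$ against an $(i,j)$-function. This is the average of $|a_{2^{-i},2^{-j}}|$ over the vertices of the grid, so $\langle A_{i,j}\rangle=m_{i,j}$.

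For $j\in J$, choose a $(j,M-j)$-function $r_j$ whose integral against $F(\cdot,\cdot,z)$ is $-A_{j,M-j}(x)$. A product of two or more distinct factors $r_{j'}$, with least index $i$ and greatest index $j$, is a $(j,M-i)$-function. Indeed, on a rectangle $I_1\times I_2$ of that grid we have $r_j=\pm h_{I_1}$ and $r_i=\pm h_{I_2}$, while the other factors are constant.

For $0<\kappa\leq\frac12$, the Riesz product $\prod_{j\in J}(1+\kappa r_j)$ is nonnegative, and so is $F$. Expanding the product and integrating it against $F$ over the torus, we obtain
$$0\leq\int F(\cdot,\cdot,z)-\kappa\sum_{j\in J}A_{j,M-j}(x)+\kappa^2\sum_{\substack{i,j\in J\\i<j}}(1+\kappa)^{j-i-1}A_{j,M-i}(x).$$
Take the mean over $x$. By (\ref{coefficients}),
$$E\geq\#J\Bigl(c'\kappa-C'\kappa^2\sum_{s\geq1}(3/2)^{s-1}2^{-s}\Bigr)=\#J\,(c'\kappa-2C'\kappa^2).$$
Since $\#J\geq\frac13\log_2k-1$, a small fixed $\kappa$ gives the result.
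\end{proof}

\section{$k$-Fold Lattice Coverings with Tetrahedra}
We now show that Theorem \ref{oscillation} has the right order when $n=3$.

\begin{thm}\label{construction}
There is an absolute constant $C$ such that $\vartheta_L^k(\Delta_3)\leq k+C\log(k+1)$ for all $k\geq1$.
\end{thm}

Use the volume-preserving coordinates $(t,u,v)=(x_1+2x_2+3x_3,x_2,x_3)$. The section of $\Delta_3$ at height $t$ is
$$K_t=\{(u,v):u\geq0,\ v\geq0,\ 2u+3v\leq t,\ u+2v\geq t-1\}\subset\Delta_2.$$
The next lemma is an instance of the fact that section areas of a simplex form a B-spline \cite{cs}.

\begin{lem}\label{spline}
For $0\leq t\leq1$, we have $|K_t|+|K_{t+1}|+|K_{t+2}|=\frac16$.
\end{lem}
\begin{proof}
The three areas are $\frac{t^2}{12}$, $\frac{(t+1)^2}{12}-\frac{t^2}4$ and $\frac{(1-t)^2}{12}$.
\end{proof}

For $r\geq2$, consider the planar lattice
$$L_r=\bigl\{r^{-1}(i+\sqrt2\,j,\ j-\sqrt2\,i):i,j\in\Z\bigr\},$$
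which has determinant $3/r^2$. Let $\psi(s)=s-\lfloor s\rfloor-\frac12$. We use the following classical estimate, which goes back to Hardy and Littlewood and to Ostrowski (see \cite[Chapter 2, Theorems 3.4 and 5.1]{kn}). If $\theta$ is a quadratic irrational, then for all real $\xi$ and all $M\geq1$,
\begin{equation}\label{sawtooth}
\Bigl|\sum_{i=1}^M\psi(i\theta+\xi)\Bigr|\leq C_\theta\log(M+1).
\end{equation}

\begin{lem}\label{latticepoints}
There is an absolute constant $C_0>0$ such that every translate of every $-K_t$ contains at least $\frac13r^2|K_t|-C_0\log r$ points of $L_r$.
\end{lem}
\begin{proof}
We may assume that $|K_t|>0$. In the coordinates $(i,j)$, the translate becomes a convex polygon with at most four sides, area $\frac13r^2|K_t|$ and diameter at most $r$. The normal $(a,b)$ of a side of $K_t$ is proportional to $(1,0)$, $(0,1)$, $(2,3)$ or $(1,2)$. The corresponding side of the new polygon has slope $(\sqrt2\,b-a)/(\sqrt2\,a+b)$, which in each case is a quadratic irrational.

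Describe the polygon by $g(i)\leq j\leq f(i)$. The number of its integer points in column $i$ is
$$f(i)-g(i)-\psi(f(i))-\psi(-g(i)).$$
Extended by zero, $f-g$ is continuous and piecewise linear, with bounded slopes and at most four breakpoints. By the trapezoidal rule, its sum over the integers differs from the area by $O(1)$. Applying (\ref{sawtooth}) to each side bounds the remaining sums by $O(\log r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{construction}]
Let $\Lambda=\Z\times L_r$. The arrangement $\Delta_3+\Lambda$ has density $r^2/18$. A point $(t,u,v)$ is covered
$$\sum_{m\in\Z}\#\bigl(L_r\cap((u,v)-K_{t+m})\bigr)$$
times. By Lemmas \ref{spline} and \ref{latticepoints}, this is at least $r^2/18-3C_0\log r$. Choose $r\geq2$ so that the last expression equals $k$. Then $r=O(\sqrt k)$, and we have a $k$-fold lattice covering of density $k+3C_0\log r=k+O(\log(k+1))$.
\end{proof}

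\section{Proof of the Main Theorems}
By Lemma \ref{periodic}, it is enough to prove (\ref{first}) and (\ref{second}) for the density $\vartheta$ of a generic periodic $k$-fold covering.

For (\ref{first}), take $h=1/X$ in Theorem \ref{volume}, where $X=2k+1+\frac52(n-2)$. Since $\binom n{j+1}\leq\frac{n-2}3\binom nj$ for $j\geq2$, and $3X-(n-2)\geq6k$, we have
\begin{align*}
\frac k{n-1}\bigl((1+h)^n-1-nh\bigr)&\leq\frac{nh^2}2\cdot\frac k{1-(n-2)h/3}\\
&=\frac{nh^2}2\Bigl(k+\frac{k(n-2)}{3X-(n-2)}\Bigr)\leq\frac{nh^2}2\Bigl(k+\frac{n-2}6\Bigr).
\end{align*}
Hence
$$\frac k\vartheta\leq1-nh+\frac{nh^2}2\Bigl(2k+1+\frac{13}6(n-2)\Bigr)\leq1-\frac n{2X}.$$
As $2X-n=4(k+n-2)$, this is (\ref{first}).

For (\ref{second}), take $t=1+\frac{n+1}{n(n+k)}$ in Theorem \ref{enlarge}. The right-hand side there becomes $n+k+1+\frac1n=(n+k)t$, so $\vartheta\geq(n+k)t^{-n}$.

If $k\geq n-2$, then (\ref{first}) gives $\vartheta\geq k+\frac n8$. If $k\leq n-3$, put $v=\frac{n+1}{n+k}$, so that $\frac{n+1}{2n-3}\leq v\leq1$. Then $(1+v/n)^{-n}\geq e^{-v}\geq1-v+v^2/3$, and (\ref{second}) gives
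$$\vartheta-k\geq\frac{(n+1)v}3-1\geq\frac{(n+1)^2}{3(2n-3)}-1\geq\frac n8.$$
The last step is equivalent to $2n^2-23n+80\geq0$, which holds for all $n$. Theorem \ref{main} is proved.

The lower bound in Theorem \ref{mainlog} follows from Lemma \ref{periodic} and Theorem \ref{oscillation} when $k$ is large. For the finitely many other values of $k$, it follows from $\vartheta_T^k(\Delta_n)\geq k+\frac n8$ after decreasing $c_n$. The upper bound is Theorem \ref{construction}. \qed

\begin{thebibliography}{99}

\bibitem{bhs} I. B\'ar\'any, R. Howe and H. E. Scarf, The complex of maximal lattice free simplices, \emph{Math. Programming} 66 (1994), 273--281.

\bibitem{cfr} H. S. M. Coxeter, L. Few and C. A. Rogers, Covering space with equal spheres, \emph{Mathematika} 6 (1959), 147--157.

\bibitem{cs} H. B. Curry and I. J. Schoenberg, On P\'olya frequency functions IV, \emph{J. Analyse Math.} 17 (1966), 71--107.

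\bibitem{fxz} M. Fu, F. Xue and C. Zong, Lower bounds on lattice covering densities of simplices, arXiv:2202.06025.

\bibitem{halasz} G. Hal\'asz, On Roth's method in the theory of irregularities of point distributions, in \emph{Recent Progress in Analytic Number Theory}, Vol. 2, Academic Press, 1981, 79--94.

\bibitem{januszewski} J. Januszewski, Covering the plane with translates of a triangle, \emph{Discrete Comput. Geom.} 43 (2010), 167--178.

\bibitem{kn} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{liliu} H. Li and X. Liu, Nearly sharp bounds for lattice coverings by convex bodies, arXiv:2607.28429.

\bibitem{lfz} Y. Li, M. Fu and Y. Zhang, Lower bound on translative covering density of tetrahedra, arXiv:2206.13252.

\bibitem{np} M. Nasz\'odi and A. Polyanskii, Approximating set multi-covers, arXiv:1608.01292.

\bibitem{openai} OpenAI, Translative covering densities of order $n\log n$, preprint, 2026, github.com/openai/math.

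\bibitem{rogers} C. A. Rogers, A note on coverings, \emph{Mathematika} 4 (1957), 1--6.

\bibitem{roth} K. F. Roth, On irregularities of distribution, \emph{Mathematika} 1 (1954), 73--79.

\bibitem{schmidt} W. M. Schmidt, Irregularities of distribution VII, \emph{Acta Arith.} 21 (1972), 45--50.

\bibitem{sriamorn} K. Sriamorn, Multiple lattice packings and coverings of the plane with triangles, arXiv:1412.5096.

\bibitem{sw} K. Sriamorn and A. Wetayawanich, On the multiple covering densities of triangles, arXiv:1412.5391.

\bibitem{quarter} K. Sriamorn and F. Xue, On the covering densities of quarter-convex disks, arXiv:1411.4409.

\bibitem{xue} F. Xue, A criterion for lattice coverings and the lattice covering density of a tetrahedron, arXiv:2611.40050.

\bibitem{xz} F. Xue and C. Zong, On lattice coverings by simplices, arXiv:1502.04508.

\end{thebibliography}

\end{document}
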